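\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Principal polarisations up to isogeny]{A note on the Hasse principle for principal polarisations up to isogeny}
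\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the completions of a number field do not detect whether an isogeny class of abelian varieties contains a principally polarised member. Our main result gives abelian surfaces over $\Q$, without extra endomorphisms, which are isogenous to a Jacobian over every completion but not over $\Q$. We also give counterexamples over every number field and in every dimension greater than one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isogeny class of abelian varieties is called \emph{principally polarisable} if one of its members has a principal polarisation. Over an algebraically closed field every class has this property. Over a number field $K$ this is no longer so, and the property is the first condition which a class must meet in order to contain a Jacobian. It is natural to ask whether it satisfies the Hasse principle: if $A/K$ is isogenous to a principally polarised variety over every completion of $K$, must the same hold over $K$? We have not found this question treated in the literature. This note answers it in the negative, already for surfaces without extra endomorphisms.

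\begin{theorem}[=Theorem \ref{thm:surfaces}]
There is an abelian surface $A/\Q$ with $\End(A_{\overline{\Q}})=\Z$ which is isogenous to the Jacobian of a genus $2$ curve over every completion of $\Q$, but is not isogenous over $\Q$ to any principally polarised abelian surface. Such surfaces are Zariski dense in the moduli space of $(1,7)$-polarised abelian surfaces.
\end{theorem}

The failure occurs over every number field. It can involve arbitrarily many primes, and it persists when $A$ itself is required to have a principal polarisation everywhere locally.

\begin{theorem}[=Corollary \ref{cor:all-g}, Theorems \ref{thm:strong} and \ref{thm:simple}]
Let $K$ be a number field.
\begin{enumerate}
\item The Hasse principle for principal polarisability of isogeny classes over $K$ fails in every dimension $g\geq 2$.
\item Let $n>1$ be odd and square-free. There is an abelian variety $A/K$ which has a principal polarisation over every completion of $K$, while $n$ divides the degree of every polarisation in its isogeny class over $K$.
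\item For the same $n$, there is an abelian variety $A/K$ with $\End(A_{\overline K})=\Z$ whose isogeny class is principally polarisable over every completion of $K$, while $n$ divides the degree of every polarisation in its isogeny class over $K$.
\end{enumerate}
\end{theorem}

In the other direction, the principle holds for surfaces of type $(1,2)$ or $(1,3)$ without extra endomorphisms (Proposition \ref{prop:positive}). We do not decide the type $(1,5)$, and we do not treat even $n$.

\subsection{Previous work}
Over finite fields, Howe \cite{Howe96} constructs an obstruction which decides whether an isogeny class is principally polarisable. Howe, Maisner, Nart and Ritzenthaler \cite{HMNR} use it to list the classes of surfaces which are not. Over number fields, isogeny classes with no principal polarisation are constructed by Howe \cite{Howe01} and by Silverberg and Zarhin \cite{SZ}. Howe's examples are trace zero parts of Weil restrictions of elliptic curves, and he detects them by counting Jordan--H\"older factors in kernels of polarisations modulo $2$. We use both his construction and his parity argument. What has to be arranged here is that the obstruction survives globally while disappearing at every place.

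Other local--global questions for abelian varieties have been studied by Katz \cite{Katz} for torsion up to isogeny, by Sutherland \cite{Sutherland} and Banwait \cite{Banwait} for isogenies of prime degree, and by Ambrosi, Coppola and Fit\'e \cite{ACF} for quadratic twists. Sutherland exhibits an elliptic curve over $\Q$ with a $7$-isogeny at almost all places but not over $\Q$. Our surfaces are built so that the kernel of the polarisation is the $7$-torsion of this curve. To find them, we combine the description of the moduli of $(1,7)$-polarised surfaces due to Manolache--Schreyer \cite{MS} and Gross--Popescu \cite{GP} with a rationality criterion of Kuznetsov and Prokhorov \cite{KP}.

\section{An obstruction to principal polarisations}\label{sec:obstruction}

Both halves of our problem are controlled by the Galois module structure of the kernel of a polarisation. A stable Lagrangian subgroup produces a principal polarisation on a quotient, whereas a self-dual constituent of odd multiplicity cannot be removed by an isogeny.

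\subsection{Kernels of polarisations}
We begin with some conventions.

\begin{notation}
Let $k$ be a field of characteristic $0$ with absolute Galois group $G_k$. Homomorphisms, isogenies and polarisations are defined over the field under discussion. We say that $A/k$ has \emph{no extra endomorphisms} if $\End(A_{\overline k})=\Z$.

The kernel of a polarisation $\lambda\colon A\to A^\vee$ carries a non-degenerate, alternating, $G_k$-equivariant pairing $e_\lambda$ with values in $\overline{k}^{\times}$. A subgroup is \emph{Lagrangian} if it equals its orthogonal complement.

A finite $G_k$-module $S$ is \emph{self-dual} if $S\cong\Hom(S,\overline k^{\times})$. For a prime $p$, consider the $\F_2$-vector space with basis the isomorphism classes of simple self-dual $\F_p[G_k]$-modules. For a finite $G_k$-module $T$, we write $[T]_p$ for the vector which records their Jordan--H\"older multiplicities in $T$ modulo $2$. For an isogeny $f$, we put $[f]_p=[\ker f]_p$.
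\end{notation}

\begin{lemma}\label{lem:lagrangian}
If $\ker\lambda$ has a $G_k$-stable Lagrangian subgroup $H$, then $A/H$ has a principal polarisation.
\end{lemma}
\begin{proof}
Let $\pi\colon A\to A/H$ be the quotient map. By \cite[\S23]{Mumford}, there is a polarisation $\mu$ of $(A/H)_{\overline k}$ with $\lambda=\pi^\vee\mu\pi$. It is unique, and hence defined over $k$. Its degree is $\deg(\lambda)/|H|^2=1$.
\end{proof}

The next lemma is the parity argument of \cite{Howe01}.

\begin{lemma}\label{lem:parity}
Let $A/k$ be an abelian variety and $p$ a prime.
\begin{enumerate}
\item If $[\mu]_p\neq0$ for every polarisation $\mu$ of $A$, then $p$ divides the degree of every polarisation in the isogeny class of $A$.
\item If a polarisation $\mu$ is a rational multiple of a polarisation $\lambda$, then $[\mu]_p$ equals $[\lambda]_p$ or $[\lambda]_p+[A[p]]_p$.
\end{enumerate}
\end{lemma}
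\begin{proof}
The class $[f]_p$ is additive under composition. As $\ker f^\vee$ is the Cartier dual of $\ker f$, we also have $[f^\vee]_p=[f]_p$. Now let $f\colon A\to A'$ be an isogeny and $\mu'$ a polarisation of $A'$. Then $f^\vee\mu'f$ is a polarisation of $A$, and so $[\mu']_p=[f^\vee\mu'f]_p\neq0$. This proves (1). For (2), write $a\mu=b\lambda$ with $a,b$ positive integers, and note that multiplication by $a$ has class $\ord_p(a)\cdot[A[p]]_p$.
\end{proof}

For surfaces, the two lemmas give an exact criterion.

\begin{lemma}\label{lem:surface}
Let $A/k$ be an abelian surface with no extra endomorphisms, and $\lambda$ a polarisation of degree $p^2$. Put $N=\ker\lambda$ and $N'=A[p]/N$. Then $N$ and $N'$ are two-dimensional over $\F_p$ with cyclotomic determinant, and the isogeny class of $A$ is principally polarisable if and only if $N$ or $N'$ is reducible.
\end{lemma}
\begin{proof}
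The pairing $e_\lambda$ shows that $N\cong(\Z/p\Z)^2$ and that $N$ is self-dual with cyclotomic determinant. The isogeny $\lambda'\colon A^\vee\to A$ with $\lambda'\lambda=p$ is a polarisation of $A^\vee$ \cite[\S14.4]{BL}. Its kernel is $\lambda(A[p])\cong N'$, so the same statements hold for $N'$.

Any line in $N$ or $N'$ is Lagrangian. Hence, if one of them is reducible, Lemma \ref{lem:lagrangian} applies to $A$ or to $A^\vee$. Suppose that both are irreducible. Every polarisation of $A$ is a rational multiple of $\lambda$, so by Lemma \ref{lem:parity}(2) its class is $[N]_p$ or $[N']_p$. Neither is zero, and Lemma \ref{lem:parity}(1) applies.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $A$ be an abelian surface over a number field $K$, with no extra endomorphisms and with a polarisation of degree $p^2$, where $p\in\{2,3\}$. If its isogeny class is principally polarisable over $K_v$ for almost all $v$, then it is so over $K$.
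\end{proposition}
\begin{proof}
Suppose not, so that $N$ and $N'$ are irreducible. Let $G$ be the image of $G_K$ in $\GL(N)\times\GL(N')$. By Chebotarev's theorem and Lemma \ref{lem:surface} over $K_v$, it is enough to find an element of $G$ which has no eigenline in either module.

Let $p=2$. A Sylow $3$-subgroup of $G$ acts non-trivially on both modules. As a group is not the union of two proper subgroups, some element of it has order $3$ on both, and so has no eigenline.

Let $p=3$. An irreducible subgroup of $\GL_2(\F_3)$ either contains $\SL_2(\F_3)$ or is a $2$-group which is not elementary abelian. In both cases it has an element of order $4$. Such elements have determinant $1$ and no eigenline, and the remaining $2$-elements of $\SL_2(\F_3)$ are $\pm1$. The determinants on $N$ and $N'$ agree; let $P$ be a Sylow $2$-subgroup of their common kernel in $G$. The elements of $P$ acting on $N$ by $\pm1$ form a proper subgroup, and likewise for $N'$. Any element of $P$ outside these two subgroups will do.
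\end{proof}

\subsection{Twists of powers of an elliptic curve}\label{subsec:twists}
Let $E/k$ be an elliptic curve with no extra endomorphisms. By a \emph{lattice} we mean a free $\Z$-module $M$ of finite rank with a continuous action of $G_k$. We write $M^*=\Hom(M,\Z)$. There is an abelian variety $E\otimes M$ over $k$ with Tate modules $T_\ell E\otimes M$; see \cite{MRS}. Permutation lattices give Weil restrictions of $E$, and lattices of rank one give quadratic twists.

The dual of $E\otimes M$ is $E\otimes M^*$. Over $\overline k$, the polarisations of a power of $E$ correspond to positive definite symmetric integer matrices. Hence the polarisations $\lambda_b$ of $E\otimes M$ correspond to the $G_k$-invariant positive definite symmetric forms $b\colon M\to M^*$. The $\ell$-primary part of the kernel of an isogeny is the cokernel of the induced map on Tate modules, and so
\begin{equation}\label{eq:kernel}
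(\ker\lambda_b)[\ell^\infty]\cong T_\ell E\otimes(M^*/bM). \tag{$\dagger$}
\end{equation}

\subsection{Specialisation}
We use Hilbert's irreducibility theorem in the following form; see \cite[\S10.6]{SerreMW} for (1) and \cite[\S3.5]{SerreTGT} for (2).

\begin{theorem}\label{thm:hilbert}
Let $U$ be a smooth $K$-rational variety over a number field $K$, and $\mathcal A\to U$ an abelian scheme.
\begin{enumerate}
\item For a prime $\ell$ and all $t\in U(K)$ outside a thin set, the groups $G_K$ and $\pi_1(U)$ have the same image in $\GL(T_\ell\mathcal A_t)$.
\item For any finite set of places $\Sigma$, the complement of a thin subset of $U(K)$ is dense in $\prod_{v\in\Sigma}U(K_v)$.
\end{enumerate}
\end{theorem}

If the image in (1) contains an open subgroup of the symplectic group, then each of its open subgroups commutes only with scalars. In that case $\mathcal A_t$ has no extra endomorphisms.

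\section{Counterexamples over any number field}\label{sec:general}

The notation of \S\ref{sec:obstruction} remains in force, and $K$ denotes a number field. We first construct explicit surfaces, and then varieties which are obstructed at a prescribed set of odd primes.

\subsection{Trace zero surfaces}
The idea is to take a Weil restriction along a cubic field which lies inside the $3$-division field of the curve. At each place, either the cubic field acquires a factor of degree one or the curve acquires a $3$-isogeny.

\begin{theorem}\label{thm:trace-zero}
Let $E/K$ be an elliptic curve with discriminant $\Delta$. Suppose that $E$ is semistable at the places above $2$, and that the image of $G_K$ in $\GL(E[3])$ contains $\SL_2(\F_3)$. Let $F=K(\Delta^{1/3})$, and let $R$ be the kernel of the trace map $\Res_{F/K}E\to E$. Then $R$ is an abelian surface, and the following hold.
\begin{enumerate}
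\item The isogeny class of $R$ is principally polarisable over every $K_v$.
\item Every polarisation in the isogeny class of $R$ over $K$ has degree divisible by $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[\S5.3]{Serre72}, $G_K$ permutes the cube roots of $\Delta$ through the quotient $\GL_2(\F_3)\to S_4\to S_3$. Its image therefore contains a $3$-cycle, so $[F:K]=3$. As $\SL_2(\F_3)$ has no abelian subgroup of index at most $2$, the curve $E$ has no extra endomorphisms. We have $R=E\otimes M$, where $M\subset\Z^3$ is the lattice of vectors with sum zero.

Let $b$ be the restriction to $M$ of the standard form. Then $M^*/bM\cong\Z/3\Z$ with trivial action, so $\ker\lambda_b\cong E[3]$ by \eqref{eq:kernel}. A symmetric form on $M$ which is invariant under a $3$-cycle is a multiple of $b$. The constituents of $M/3M$ are the trivial character and the sign character $\eta$ of $S_3$. By Lemma \ref{lem:parity}(2), every polarisation of $R$ has class
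\[
[E[3]]_3\quad\text{or}\quad[E[3]\otimes\eta]_3 .
\]
Both modules are simple and self-dual. Lemma \ref{lem:parity}(1) now gives (2).

For (1), let $D$ be the image of $G_{K_v}$ in $\GL_2(\F_3)$. We claim that $D$ does not contain $\SL_2(\F_3)$. Suppose that it does. Then $v$ is finite, and $D$ has no non-trivial normal subgroup of odd order. If $v\nmid2$, wild inertia acts trivially, so $D$ has cyclic commutator subgroup. This is impossible, since the commutator subgroup of $\SL_2(\F_3)$ is the quaternion group. If $v\mid2$, inertia acts unipotently by semistability, and hence trivially. Then $D$ is cyclic, which is again impossible. This proves the claim.

If $3\nmid|D|$, then $D$ is a $2$-group and fixes a cube root of $\Delta$. Projection to the other two coordinates identifies $M$ with a permutation lattice for $D$, so $R$ has a principal polarisation over $K_v$. If $3\mid|D|$, then $D$ has a unique subgroup of order $3$, because any two such subgroups generate $\SL_2(\F_3)$. The line fixed by this subgroup is $D$-stable and Lagrangian in $\ker\lambda_b\cong E[3]$. We conclude by Lemma \ref{lem:lagrangian}.
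\end{proof}

\begin{example}
The curve $y^2+y=x^3-x$ over $\Q$ has discriminant $37$ and surjective mod $3$ representation \cite[5.5.6]{Serre72}. Its trace zero surface along $\Q(37^{1/3})$ is therefore a counterexample.
\end{example}

\begin{corollary}\label{cor:all-g}
For every $g\geq2$, there is an isogeny class of dimension $g$ over $K$ which is principally polarisable over every $K_v$ but not over $K$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:hilbert}, applied to the family of all non-singular Weierstrass equations, gives a curve $E$ as in Theorem \ref{thm:trace-zero} with good reduction above $2$. Let $E'/K$ be an elliptic curve with a rational point of order $3$, and put $A=R\times(E')^{g-2}$. The local statement follows from Theorem \ref{thm:trace-zero}(1).

The constituents of $R[3]$ are two-dimensional and those of $E'[3]$ are one-dimensional. So $E'$ is not an isogeny factor of $R$, and every polarisation of $A$ is a product $\mu\times\mu'$. The class $[\mu]_3$ is that of a two-dimensional simple module, and it cannot be cancelled by $[\mu']_3$. Lemma \ref{lem:parity}(1) applies.
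\end{proof}

\subsection{Principal polarisations everywhere locally}
Next, we combine Howe's examples with Zarhin's trick and with the classical device of a non-cyclic extension whose decomposition groups are all cyclic.

\begin{notation}\label{not:fields}
Fix an odd square-free integer $n>1$. By Theorem \ref{thm:hilbert}, we may choose an elliptic curve $E/K$ with no extra endomorphisms such that $E[p]$ is irreducible for all $p\mid n$. Let $\Omega$ be the Galois closure of $K(E[n])$ over $\Q$. Choose distinct primes $r,q_1,\dots,q_4$, unramified in $\Omega$, with $r\equiv1\bmod n$, with $q_i\equiv1\bmod8$, and with $q_i$ a square modulo $q_j$ for $i\neq j$.

Let $L$ be the compositum of $\Q(\sqrt{q_1},\dots,\sqrt{q_4})$ and the subfield of degree $n$ of $\Q(\zeta_r)$. No prime ramifies in $L\cap\Omega$, so $L\cap\Omega=\Q$. Hence $G_{K(E[n])}$ surjects onto
\[
G=\Gal(L/\Q)\cong\Z/n\Z\times(\Z/2\Z)^4 .
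\]
We write $\varepsilon$ for one of the $16$ characters of $(\Z/2\Z)^4$, viewed as a lattice of rank one. For $p\mid n$, we write $I_p$ for the lattice $\Z[\zeta_p]$, on which a fixed generator $\sigma$ of $\Z/n\Z$ acts by $\zeta_p$.
\end{notation}

\begin{lemma}\label{lem:fields}
With this notation, the following hold.
\begin{enumerate}
\item For every place $v$ of $K$, each character of $G_{K_v}$ occurs $0$, $8$ or $16$ times among the restrictions of the $\varepsilon$.
\item If $p\mid n$ and $W$ is a non-trivial simple $\F_p[G]$-module, then $E[p]$ is not a constituent of $E[p]\otimes W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the $q_i$ ramify in $\Q(\sqrt{q_1},\dots,\sqrt{q_4})$, and $q_i$ splits in $\Q(\sqrt{q_j})$ for $j\neq i$. So every decomposition group has order at most $2$, which gives (1). For (2), restrict to $G_{K(E[n])}$. This group acts trivially on $E[p]$, whereas $E[p]\otimes W$ becomes $W\oplus W$ with $W$ still simple and non-trivial.
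\end{proof}

\begin{theorem}\label{thm:strong}
Let $M=\bigoplus_{p\mid n}\bigoplus_\varepsilon I_p\otimes\varepsilon$ and $A=E\otimes M$. Then $A$ has a principal polarisation over every $K_v$, and $n$ divides the degree of every polarisation in its isogeny class over $K$.
\end{theorem}
\begin{proof}
The different of $\Q(\zeta_p)$ is principal, so $I_p^*\cong I_p$ as lattices. By Lemma \ref{lem:fields}(1), over $K_v$ we have $A\cong B^8$, where $B$ is a product of varieties $E\otimes I_p\otimes\varepsilon$. In particular $B\cong B^\vee$. Therefore $A\cong(B\times B^\vee)^4$ over $K_v$, and this has a principal polarisation by Zarhin's trick \cite{Zarhin}.

Now let $\lambda_b$ be a polarisation of $A$ over $K$, and fix $p\mid n$. By \eqref{eq:kernel} and Lemma \ref{lem:fields}(2), the multiplicity of $E[p]$ in $\ker\lambda_b$ equals the multiplicity of the trivial module $\F_p$ in $M^*/bM$. By Lemma \ref{lem:parity}(1), it suffices to show that this is odd.

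The summands of $M$ give pairwise non-isomorphic irreducible rational representations of $G$, so they are orthogonal for $b$. Consider a summand $I_{p'}\otimes\varepsilon$ with $(p',\varepsilon)\neq(p,1)$. There is an element $\tau\in G$ such that $\tau-1$ is invertible on its $p$-adic completion: take $\tau=\sigma$ if $p'\neq p$, and otherwise take $\tau\in(\Z/2\Z)^4$ with $\varepsilon(\tau)=-1$. Such a summand contributes no trivial constituent $\F_p$.

On the remaining summand $I_p$, the group $G$ acts through a group of order $p$. Its contribution is therefore $\ord_p\det(b_0)$, where $b_0=b|_{I_p}$. The form $b_0(x,(\sigma-\sigma^{-1})y)$ is alternating and non-degenerate, so its determinant is a non-zero square. This determinant equals
\[
\det(b_0)\cdot N_{\Q(\zeta_p)/\Q}(\zeta_p-\zeta_p^{-1})=p\det(b_0).
\]
Hence $\ord_p\det(b_0)$ is odd, as required.
\end{proof}

\subsection{Removing the endomorphisms}
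We now transfer the kernel of a polarisation from a product of quadratic twists to its complement in a Jacobian.

\begin{theorem}\label{thm:simple}
There is an abelian variety $A/K$ with no extra endomorphisms whose isogeny class is principally polarisable over every $K_v$, such that $n$ divides the degree of every polarisation in its isogeny class over $K$.
\end{theorem}
\begin{proof}
Let $B=\prod_\varepsilon E\otimes\varepsilon$, with its product principal polarisation $\theta$ given by a $K$-rational divisor $\Theta$. Choose integers $d_1,\dots,d_{15}\geq3$ such that $m=15!\,d_1\cdots d_{15}$ has odd valuation at every $p\mid n$. Let $Y\subset B$ be a smooth surface over $K$ cut out by members of $|d_1\Theta|,\dots,|d_{14}\Theta|$, and take a Lefschetz pencil on $Y$ in $|d_{15}\Theta|$, defined over $K$.

Let $C$ be a smooth member of the pencil, with Jacobian $J$. By the Lefschetz theorems \cite{Lamotke}, the map $H_1(C,\Z)\to H_1(Y,\Z)\cong H_1(B,\Z)$ is surjective. Its kernel $\Lambda$ is generated by the vanishing cycles, and these are conjugate up to sign under monodromy. Thus $J\to B$ has connected kernel $A$, with $H_1(A,\Z)=\Lambda$. The dual map embeds $B\cong B^\vee$ in $J$ as the complement of $A$.

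The class of $C$ in $B$ is $m\,\Theta^{15}/15!$, so the polarisation of $J$ restricts to $m\theta$ on $B$. Let $\lambda$ be its restriction to $A$. By \cite[\S12.1]{BL},
\[
\ker\lambda=A\cap B=\ker(m\theta)=B[m].
\]
The pairings $e_\lambda$ and $e_{m\theta}$ on this group are mutually inverse, because the kernel of $A\times B\to J$ is isotropic.

Let $p\mid n$ and put $V_p=A[p]/B[p]$. This is the quotient of $\Lambda/p\Lambda$ by the radical of the intersection form, so it is self-dual. By adjunction $2\dim J-2=16m\sum d_i$, and so $\dim V_p=2\dim J-64>2$. Moreover, $V_p$ is irreducible under monodromy. Indeed, a non-zero vector pairs non-trivially with some vanishing cycle. By the Picard--Lefschetz formula, the submodule which it generates contains that cycle, and hence all of them. Finally, the $p$-adic monodromy group is open in $\Sp(\Lambda\otimes\Q_p)$ by \cite[Th\'eor\`eme 5.10]{Deligne}. By Theorem \ref{thm:hilbert}, we may therefore choose $C$ over $K$ so that $A$ has no extra endomorphisms and $V_p$ is a simple $G_K$-module for every $p\mid n$.

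As $\ord_p(m)$ is odd, we obtain
\[
[\lambda]_p=[B[p]]_p,\qquad [\lambda]_p+[A[p]]_p=[V_p]_p .
\]
The second class is non-zero. So is the first, since $E[p]$ occurs exactly once in $B[p]$ by Lemma \ref{lem:fields}(2). Lemma \ref{lem:parity} gives the statement over $K$.

Over $K_v$, Lemma \ref{lem:fields}(1) shows that $(B,\theta)$ is the fourth power of a principally polarised variety. Writing $m$ as a sum of four squares gives a matrix $\alpha\in M_4(\Z)$ with $\alpha^t\alpha=m$. Viewed as an endomorphism of $B$ over $K_v$, it satisfies $\alpha^\vee\theta\alpha=m\theta$. Hence $\ker\alpha$ is a $G_{K_v}$-stable Lagrangian for $e_{m\theta}$, and so also for $e_\lambda$. Lemma \ref{lem:lagrangian} completes the proof.
\end{proof}

\section{Surfaces without extra endomorphisms}

We now work over $\Q$. By Lemma \ref{lem:surface}, we need a surface for which $N$ and $N'$ are both irreducible, although at every place at least one of them becomes reducible. We prescribe $N$ so that it is reducible at almost all places, and use $N'$ at the remaining ones.

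\begin{notation}
Let $E/\Q$ be the curve $y^2+xy=x^3-x^2-107x-379$, of $j$-invariant $2268945/128$, and let $\lambda_E$ be its principal polarisation. We put $N=E[7]$, with the pairing $e=e_{7\lambda_E}$. By \cite{Sutherland}, $N$ is an irreducible $G_\Q$-module which is reducible over $\Q_v$ for all $v$ outside a finite set of places $\Sigma$.

Let $\cM$ be the moduli stack over $\Q$ of triples $(A,\lambda,\iota)$. Here $A$ is an abelian surface, $\lambda$ is a polarisation of degree $49$, and $\iota\colon N\to\ker\lambda$ is an isomorphism of group schemes which carries $e$ to $e_\lambda$.
\end{notation}

The stack $\cM$ is finite \'etale over the moduli stack of $(1,7)$-polarised surfaces, so it is smooth. Over $\C$, a choice of basis of $N$ identifies it with the moduli stack of $(1,7)$-polarised surfaces with canonical level structure \cite[\S8.3]{BL}. Explicitly, let $\Lambda=\Lambda_1\oplus\Lambda_7$ be the sum of two symplectic lattices of rank $2$, of types $1$ and $7$. Then $\cM_\C$ is the quotient of the Siegel upper half space by
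\[
\Gamma=\ker\bigl(\Sp(\Lambda)\to\mathrm{Aut}(\Lambda^*/\Lambda)\bigr).
\]
In particular, $\cM$ is geometrically irreducible. A general triple has no non-trivial automorphisms, because $-1$ does not preserve $\iota$. Hence $\cM$ has a dense open substack $U$ which is a smooth variety carrying a universal surface.

\begin{lemma}\label{lem:points}
Let $F$ be a completion of $\Q$ or the field $\Q((t))$. Every dense open subset of $U$ has an $F$-point $(A,\lambda,\iota)$ for which $A[7]/\ker\lambda$ is a reducible $G_F$-module.
\end{lemma}
\begin{proof}
Let $\cM'\to\cM$ be the finite \'etale cover which parametrises lines in $A[7]/\ker\lambda$. Take an elliptic curve $E_0/\Q$ with a rational point of order $7$. The polarisation $\lambda_{E_0}\times7\lambda_E$ of $E_0\times E$ has kernel $N$, and $(E_0\times E)[7]/N\cong E_0[7]$ contains a rational line. This gives a $\Q$-point of $\cM'$.

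By \cite[Th\'eor\`eme 6.3]{LMB}, this point lifts to a $\Q$-point of a connected scheme $W$ of finite type with a smooth morphism to $\cM'$. Then $W$ is a smooth irreducible variety with a rational point, so $W(F)$ is Zariski dense by the implicit function theorem. The map $W\to\cM$ is open, so the preimage of the given open set is non-empty. It therefore contains an $F$-point.
\end{proof}

\subsection{Rationality of the moduli space}
We first recall the complex geometry in a form which involves no choice of coordinates.

Let $H=N\rtimes\{\pm1\}$. Given $(A,\lambda,\iota)$ over $\C$, choose a symmetric line bundle $\mathcal L$ inducing $\lambda$. The group $H$ acts on $A$ by translations and by $\pm1$, preserving the class of $\mathcal L$. It therefore acts on the target $\mathbb P^6$ of the morphism defined by $|\mathcal L|$.

This $H$-variety is independent of $(A,\lambda,\iota,\mathcal L)$ up to \emph{unique} isomorphism. Indeed, $N$ acts by the irreducible projective representation whose commutator pairing is determined by $e$, and this is unique up to isomorphism \cite[Chapter 6]{BL}. The centraliser of $N$ in $\PGL_7$ is $N$ itself. Consequently, the elements of $\PGL_7$ which induce $-1$ on $N$ form one coset of $N$. As $|N|$ is odd, $N$ permutes this coset simply transitively by conjugation, which gives both existence and uniqueness of the isomorphism.

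The same description applies over $\overline\Q$. Since $e$ is $G_\Q$-equivariant, uniqueness provides a descent datum, and so a form $P$ of $\mathbb P^6$ over $\Q$ with an action of the finite group scheme $H$. The fixed locus of $-1$ is geometrically the disjoint union of a plane $\Pi$ and a $3$-space. In particular, $\Pi$ is defined over $\Q$.

We have obtained an $H$-equivariant morphism $j\colon A\to P_\C$. As $\deg\lambda$ is odd, any other symmetric choice of $\mathcal L$ is a translate of the first by a point of $A[2]$. Translation by this point commutes with $H$, so the image $j(A)$ depends only on $(A,\lambda,\iota)$.

\begin{theorem}[\cite{MS}, {\cite[\S5]{GP}}; see also \cite{MR}]\label{thm:V22}
For a general complex point $(A,\lambda,\iota)$ of $U$, the intersection $j(A)\cap\Pi_\C$ consists of six points. The resulting rational map $U_\C\dashrightarrow\Hilb^6(\Pi_\C)$ is birational onto the variety of polar hexagons of the Klein quartic. This variety is a smooth Fano threefold of Picard number one, index one and genus $12$.
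\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{KP}}]\label{thm:KP}
Let $X$ be a smooth Fano threefold over a field $k$ of characteristic $0$, which geometrically has Picard number one, index one and genus $12$. If $X(k)\neq\emptyset$, then $X$ is $k$-rational.
\end{theorem}

\begin{proposition}\label{prop:rational}
The variety $U$ is rational over $\Q$.
\end{proposition}
\begin{proof}
The formation of $j(A)\cap\Pi_\C$ involves no choices, so it commutes with all field automorphisms of $\C$. The rational map in Theorem \ref{thm:V22} is therefore defined over $\Q$. Let $X\subset\Hilb^6(\Pi)$ be the closure of its image. Then $X$ is birational to $U$ over $\Q$, and is a Fano threefold as in Theorem \ref{thm:KP}. By Lemma \ref{lem:points}, it has a point over $\Q((t))$. As $X$ is proper, this point extends over $\Q[[t]]$ and specialises to a point of $X(\Q)$. Theorem \ref{thm:KP} now applies.
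\end{proof}

\subsection{Construction of the surfaces}
It remains to choose a suitable rational point of $U$.

\begin{theorem}\label{thm:surfaces}
There are $(1,7)$-polarised abelian surfaces $A/\Q$, Zariski dense in their moduli space, such that
\begin{enumerate}
\item $A$ has no extra endomorphisms,
\item $A$ is not isogenous over $\Q$ to a principally polarised surface,
\item over every completion $\Q_v$, the surface $A$ is isogenous to the Jacobian of a genus $2$ curve defined over $\Q_v$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a point $(A,\lambda,\iota)$ of $U$, write $N'=A[7]/\ker\lambda$. The preimage of $U(\C)$ in the Siegel upper half space is the complement of a proper analytic subset, so it is connected. Hence the monodromy group of the universal surface over $U(\C)$ is all of $\Gamma$. This group has finite index in $\Sp(\Lambda)$, so its $7$-adic closure is open in $\Sp(\Lambda\otimes\Q_7)$. It also contains $\SL(\Lambda_1)$, which acts irreducibly on $N'\cong\Lambda_1/7\Lambda_1$. By Proposition \ref{prop:rational} and Theorem \ref{thm:hilbert}(1), there is a thin set $T\subset U(\Q)$ outside which $A$ has no extra endomorphisms and $N'$ is an irreducible $G_\Q$-module.

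For $v\in\Sigma$, let $U_v\subset U(\Q_v)$ be the set of points at which $N'$ is reducible over $\Q_v$. It is non-empty by Lemma \ref{lem:points}. It is open, being the image of the $\Q_v$-points of a finite \'etale cover of $U$. By Theorem \ref{thm:hilbert}(2), some point $(A,\lambda,\iota)$ of $U(\Q)\setminus T$ lies in $U_v$ for every $v\in\Sigma$. We are free to add to $T$ the rational points of any proper closed subset, so such points are Zariski dense.

Property (1) holds by construction. Both $\ker\lambda\cong N$ and $N'$ are irreducible over $\Q$, so Lemma \ref{lem:surface} gives (2). Over $\Q_v$, the module $N$ is reducible if $v\notin\Sigma$, and $N'$ is reducible if $v\in\Sigma$. By Lemma \ref{lem:surface} again, $A$ is isogenous over $\Q_v$ to a principally polarised surface. This surface is geometrically simple by (1). By Weil's theorem \cite{Weil}, in the form valid over a non-closed field \cite[Theorem 3.1]{GGR}, it is the Jacobian of a genus $2$ curve over $\Q_v$. This proves (3).
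\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} E. Ambrosi, N. Coppola and F. Fit\'e, \emph{Geometrically simple counterexamples to a local-global principle for quadratic twists}, arXiv:2501.04803.

\bibitem{Banwait} B. S. Banwait, \emph{Examples of abelian surfaces failing the local-global principle for isogenies}, arXiv:2007.13583.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{GGR} J. Gonz\'alez, J. Gu\`ardia and V. Rotger, \emph{Abelian surfaces of $\mathrm{GL}_2$-type as Jacobians of curves}, Acta Arith. \textbf{116} (2005), 263--287.

\bibitem{GP} M. Gross and S. Popescu, \emph{Calabi--Yau threefolds and moduli of abelian surfaces I}, Compositio Math. \textbf{127} (2001), 169--228.

\bibitem{Howe96} E. W. Howe, \emph{Kernels of polarizations of abelian varieties over finite fields}, J. Algebraic Geom. \textbf{5} (1996), 583--608.

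\bibitem{Howe01} E. W. Howe, \emph{Isogeny classes of abelian varieties with no principal polarizations}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 203--216.

\bibitem{HMNR} E. W. Howe, D. Maisner, E. Nart and C. Ritzenthaler, \emph{Principally polarizable isogeny classes of abelian surfaces over finite fields}, Math. Res. Lett. \textbf{15} (2008), 121--127.

\bibitem{Katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{KP} A. Kuznetsov and Yu. Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, Amer. J. Math. \textbf{145} (2023), 335--411.

\bibitem{Lamotke} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

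\bibitem{MS} N. Manolache and F.-O. Schreyer, \emph{Moduli of $(1,7)$-polarized abelian surfaces via syzygies}, Math. Nachr. \textbf{226} (2001), 177--203.

\bibitem{MRS} B. Mazur, K. Rubin and A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

\bibitem{MR} F. Melliez and K. Ranestad, \emph{Degenerations of $(1,7)$-polarized abelian surfaces}, Math. Scand. \textbf{97} (2005), 161--187.

\bibitem{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SerreMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{SerreTGT} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{SZ} A. Silverberg and Yu. G. Zarhin, \emph{Polarizations on abelian varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 223--233.

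\bibitem{Sutherland} A. V. Sutherland, \emph{A local-global principle for rational isogenies of prime degree}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 475--485.

\bibitem{Weil} A. Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

\bibitem{Zarhin} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
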